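\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Kc}{\mathcal K}
\newcommand{\tQ}{{\tilde Q}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fit}{fit}

\title{Sobolev interpolation within a factor $1+\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<p<\infty$ and $p>n/m$. Given values at $N$ arbitrary points of $\R^n$, we compute an interpolant whose $L^{m,p}(\R^n)$ seminorm is within a factor $1+\eps$ of the minimum, using $CN\log N+\eps^{-C}N$ operations. The same holds when the data are matched approximately, subject to a weighted $\ell^p$ penalty.
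\end{abstract}

\noindent Keywords: Sobolev extension, Whitney extension, scattered data, nearly optimal interpolation

\tableofcontents

\section{Introduction}

We consider the Sobolev extension problem as a problem of computation. The input is a set $E\subset\R^n$ of $N\ge2$ points and a function $f:E\to\R$. Among the functions $F$ equal to $f$ on $E$, we seek one that makes
\[
\|F\|=\|F\|_{L^{m,p}(\R^n)}=\Big(\sum_{|\alpha|=m}\int_{\R^n}|\partial^\alpha F|^p\Big)^{1/p}
\]
nearly as small as possible. We also seek the minimum value, written $\|f\|_{L^{m,p}(E)}$. Throughout, $1<p<\infty$ and $p>n/m$, so that point values are defined. The following is known.

\begin{itemize}
\item[(1)] For $p>n$, bounded linear extension operators were constructed by Israel \cite{I} when $m=n=2$, and by Fefferman--Israel--Luli \cite{FIL1} in general. The algorithm of \cite{FIL2} finds an interpolant with $\|F\|\le C\|f\|_{L^{m,p}(E)}$ in $CN\log N$ operations. Here $C$ is a large constant depending on $m,n,p$.
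\item[(2)] For $p\le n$ and $p\ne2$, the known results concern $L^{2,p}(\R^2)$. Drake--Fefferman--Ren--Skorobogatova \cite{DFRS} gave a linear extension operator and a formula for the order of magnitude of the norm when $E$ lies on a line. Other planar sets lead to weighted trees; see Carruth--Israel \cite{CI} and Fefferman--Klartag \cite{FK2}. Yang--Yuan--Zhao \cite{YYZ} recently proved that such an operator and such a formula exist for every finite planar set.
\item[(3)] For $p=2$ the minimizer solves a linear system, on which there is a large numerical literature; see \cite{AFM,GO} and the references there.
\item[(4)] In the different space $C^2(\R^2)$, Fefferman \cite{F} computes an interpolant with norm within a factor $1+\eps$ of the infimum in $C(\eps)N\log N$ operations.
\end{itemize}

Three of the open problems listed in \cite{FIL2} are to reach the range $p>n/m$, to allow errors in the data, and to reduce the constant in (1). We treat these together. In the statements below, $C$ depends only on $m,n,p$, and nothing is assumed about the geometry of $E$. The algorithms are deterministic. The model of computation is the exact-arithmetic model of \cite{FIL2}, recalled in Section \ref{s:main}.

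\begin{theorem}\label{t:1}
Given $E$, $f$ and $0<\eps\le\frac12$, one can compute a function $F$ with
\[
F=f\ \text{ on }E,\qquad \|F\|_{L^{m,p}(\R^n)}\le(1+\eps)\|f\|_{L^{m,p}(E)},
\]
and one can compute $\|f\|_{L^{m,p}(E)}$ to within a factor $1+\eps$. The one-time work is at most $CN\log N+\eps^{-C}N$, the storage is at most $\eps^{-C}N$, and the work per query is at most $C\log N$.
\end{theorem}

For inexact data we use the functional proposed in \cite{FIL2}. Given weights $\mu:E\to(0,\infty]$, put
\begin{equation}\label{e:J}
J(F)=\Big(\|F\|^p+\sum_{x\in E}\mu(x)|F(x)-f(x)|^p\Big)^{1/p},\qquad J_*=\inf_FJ(F).
\end{equation}
An infinite weight imposes the constraint $F(x)=f(x)$. For $p>n$, the order of magnitude of $J_*$ was studied by Shvartsman \cite{Shv} ($m=1$) and Drake \cite{D}.

\begin{theorem}\label{t:2}
Given $E$, $f$, $\mu$ and $0<\eps\le\frac12$, one can compute a function $F$ with $J(F)\le(1+\eps)J_*$, and one can compute $J_*$ to within a factor $1+\eps$. The work and storage are as in Theorem \ref{t:1}.
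\end{theorem}

To our knowledge, the factor $1+\eps$ is new also for $p>n$. For $p\le n$, the bound $CN\log N$ appears to be new even with a large constant in place of $1+\eps$.

\begin{remark}
By uniform convexity, $\|F-F_*\|\le C\eps^{1/\max(p,2)}J_*$ for any exact minimizer $F_*$, so we approximate the minimizer itself. The proofs apply unchanged if $\nabla^mF(y)$ is measured in a Euclidean norm. With $m=n=p=2$ this covers interpolating and smoothing thin-plate splines.
\end{remark}

\begin{remark}
Our map $f\mapsto F$ is not linear. The constants in the running time are large, and we do not study roundoff. Thus we do not claim the practical algorithm that is also requested in \cite{FIL2}.
\end{remark}

Here is an overview of the proof. The first stage solves the problem up to a constant factor. We attach a polynomial to each relevant B-spline at each scale. The refinement relation makes these splines into a weighted directed graph, and the Sobolev seminorm into a discrete energy. The use of refinement weights for this purpose appears in \cite{YYZ}, where one passes to the tree of all paths in the graph. On that tree one could minimize by dynamic programming, but the tree can be exponentially large. Even on the graph, the convex functions produced by dynamic programming must be rounded at each step, and the errors multiply along paths whose length can be of order $N$.

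We therefore rank each spline by the number of data points near it, and we unfold the graph only along \emph{chains} of constant rank. Chains have bounded width and bounded overlap, and only $CN2^{-r}$ of them have rank $r$. This lets us choose rounding errors that are summable along every path, at total cost $CN$.

The second stage improves the constant to $1+\eps$ by a Frank--Wolfe iteration \cite{FW}, which calls the first stage $\eps^{-C}$ times. It needs a space of dimension $\eps^{-C}N$ that contains a $(1+\eps)$-optimal function. The obstacle is an annulus that is free of data and spans a huge number of scales. When $n/p$ is an integer, the minimizer may spread its energy over all of those scales. We show that, at small cost, it can be made periodic under dilation in the middle of such an annulus.

Several devices are borrowed. Our empty annuli correspond to the groups of hard squares in \cite{DFRS}. From that paper we take the summation across scales, the maximal function with a smaller exponent, and the count by well-separated pairs. Stopping rules like that of Section \ref{s:mu} occur in \cite{Shv,D}. Chains are a variant of heavy paths \cite{ST}. Repeated rounding of convex sets is used in \cite{FK1}, and merging with summable errors is familiar from \cite{AHV}. Sherman \cite{Sh} used a first-order method to sharpen a crude approximation for network flows.

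\section{Main Result}\label{s:main}

As in \cite{FIL2}, a memory cell holds a real number. The following have unit cost: arithmetic, comparison, $\exp$, $\log$, integer part, and finding the smallest dyadic interval containing two given dyadic intervals in $[0,\infty)$. To \underline{compute a function} $F$ is to perform one-time work and then answer queries. A query is a point $y$, and the answer is $(\partial^\alpha F(y))_{|\alpha|\le m}$.

Theorems \ref{t:1} and \ref{t:2} will be deduced in Section \ref{s:infinite} from the case of finite weights.

\begin{theorem}\label{t:3}
Let $\mu:E\to(0,\infty)$, and let $\eps>0$ be less than a small constant. With the work and storage of Theorem \ref{t:1}, one can compute a function $\Phi\in C^{m+1}(\R^n)$ with $J(\Phi)\le(1+C\eps)J_*$, and a number that differs from $J_*$ by at most $C\eps J_*$.
\end{theorem}

Until Section \ref{s:infinite} the weights are finite, and we regard $\mu$ as a measure. For $t\in\R$, let $J_t$ be the functional \eqref{e:J} with $tf$ in place of $f$. Then $J=J_1$ and $J_t(F+H)\le J_t(F)+J_0(H)$. The infimum $J_*$ is attained, because the pairs $(\nabla^mF,F|_E)$ form a closed subspace of a reflexive space.

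We use two standard tools from computational geometry.
\begin{itemize}
\item[(T1)] \cite{CK} For a finite set $Y$ there is a list of at most $C\#Y$ pairs of its points with the following property. For any distinct $y',y''\in Y$, some listed pair $(x',x'')$ satisfies $|x'-y'|+|x''-y''|\le\frac1{100}|y'-y''|$. Also, all nearest neighbors in $E$ can be found in $CN\log N$ operations.
\item[(T2)] \cite[Chapter 2]{H} The compressed quadtree of $CN$ given points or dyadic cubes has size $C'N$ and can be built in $C'N\log N$ operations. It partitions its root into dyadic cubes and differences of two dyadic cubes, and each given cube is a union of parts. In $C'\log N$ operations one can find the part containing a given point, or the subtree holding the input points that lie in a given dyadic cube.
\end{itemize}

\section{Constants}

Constants $c,C,C_1,\dots$ are positive and depend only on $m,n,p$. Those without subscripts may change from line to line. We write $a\simeq b$ for $ca\le b\le Ca$. Put
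\[
s=m-n/p>0,\qquad d=m+3,\qquad \Gamma=8d,
\]
and fix $\tilde p$ with $\max\{1,\frac nm,\frac{np}{n+p}\}<\tilde p<p$. Let $K$ be a fixed integer, large enough in terms of $d$. Three parameters $M$, $1/h$, $1/\kappa$ will be chosen later, each of the form $\eps^{-C}$.

We use the sup norm on $\R^n$, so the closed ball $B(y,r)$ is a cube. We write $|\nabla^jF|$ for the $\ell^p$ norm of the derivatives of order $j$.

\section{Splines and Their Cubes}

A \underline{cell} of level $k\in\Z$ is a set $2^{-k}(j+[0,1)^n)$ with $j\in\Z^n$. From now on, a \underline{cube} of level $k$ is a set $Q=2^{-k}(j+[0,d]^n)$. For cells and cubes of level $k$ we write $\delta_Q=2^{-k}$. The \underline{star} of the cube $Q$ is
\[
Q^*=2^{-k}\big(j+[-\tfrac12,d+\tfrac12)^n\big).
\]
The faces of $Q^*$ lie at odd multiples of $2^{-k-1}$. Hence
\begin{equation}\label{e:faces}
\text{parallel face hyperplanes of stars of levels $k<k'$ are at least $2^{-k'-1}$ apart.}
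\end{equation}

Let $\theta\in C^{m+1}$ be the $d$-fold convolution of $1_{[0,1]^n}$, and put $\theta_Q(y)=\theta(2^ky-j)$. This function is supported in $Q$ and is a polynomial of bounded degree on each cell of level $k$. The $\theta_Q$ of any one level sum to $1$. For levels $k<k'$ we have the refinement relation
\begin{equation}\label{e:refine}
\theta_Q=\sum_Ra_{QR}\theta_R,\qquad a_{QR}\ge0,\qquad\sum_Qa_{QR}=1,
\end{equation}
where $Q$ has level $k$ and $R$ has level $k'$. If $a_{QR}>0$, then $R\subset Q$ and $R^*\subset Q^*$. If also $k'=k+1$, we call $Q$ a \underline{parent} of $R$ and $R$ a \underline{child} of $Q$.

For $n=1$, let $Q,R$ have indices $j,j'$ and put $q=2^{k'-k}$. Then $a_{QR}$ is the coefficient of $w^{j'-qj}$ in $q^{1-d}(1-w^q)^d(1-w)^{-d}$. For general $n$ it is a product of $n$ such numbers. So $a_{QR}$ can be computed in $C$ operations, however large $k'-k$ is.

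\section{Some Basic Inequalities}

Let $\Pc$ be the space of polynomials of degree less than $m$. For $u\in\Pc$ put
\[
|u|_{z,\delta}=\max_\alpha\delta^{|\alpha|-s}|\partial^\alpha u(z)|.
\]
This is comparable to $\delta^{-s}\sup_B|u|$ and to $\delta^{-m}\|u\|_{L^p(B)}$ for any ball $B\subset B(z,C\delta)$ of radius at least $c\delta$.

When $z$ is understood, write $|u|_i=|u|_{z,2^{-i}}$ and $u=u^<+u^=+u^>$. The three terms collect the monomials $(y-z)^\alpha$ with $|\alpha|<s$, $|\alpha|=s$ and $|\alpha|>s$. Thus $u^==0$ unless $s$ is an integer, and $|u^=|:=|u^=|_i$ does not depend on $i$. For $i\le j$,
\begin{equation}\label{e:scales}
|u^<|_i\le2^{-c(j-i)}|u|_j,\qquad|u^>|_j\le2^{-c(j-i)}|u|_i.
\end{equation}

Let $\Mc g$ be the $1/\tilde p$ power of the Hardy--Littlewood maximal function of $|g|^{\tilde p}$. Then $\|\Mc g\|_p\le C\|g\|_p$. For a ball $B$ of radius $\delta$, let $\pi_B$ be the $L^2(B)$ projection onto $\Pc$, and put
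\[
\alpha(H;B)=\delta^{-s}\sup_B|H|+\sum_{j<m}\delta^{j-m}\|\nabla^jH\|_{L^p(B)}.
\]
\underline{Sobolev Inequality.} By the choice of $\tilde p$, for any $Z\subset CB$ with $|Z|\ge c|B|$,
\begin{equation}\label{e:sob}
\alpha(F-\pi_BF;B)\le C\delta^{n/p}\Big(\frac1{|B|}\int_B|\nabla^mF|^{\tilde p}\Big)^{1/\tilde p}\le C\|\Mc\nabla^mF\|_{L^p(Z)}.
\end{equation}

\noindent\underline{Spline Approximation} \cite[Chapter 12]{Sch}. Let $A\subset\R^n$ be a bounded open set, let $0<h<1$, and let the open set $A'$ contain the $Ch$-neighborhood of $A$. There is a linear map $g\mapsto S=\sum_jc_j\theta(\cdot/h-j)$, using only splines whose supports meet $A$, such that
\begin{equation}\label{e:spline}
\|g-S\|_{W^{m,p}(A)}\le Ch\|g\|_{W^{m+1,p}(A')},\qquad\|(c_j)\|_{\ell^p}\le Ch^{-n/p}\|g\|_{L^p(A')}.
\end{equation}

\noindent\underline{Smoothness of $\ell^p$.} Put $\bar p=\min(p,2)$. Let $a\ne0$, and let $g$ be the unit functional with $\langle g,a\rangle=\|a\|$. Then
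\begin{equation}\label{e:smooth}
\|a+b\|\le\|a\|+\langle g,b\rangle+C\|b\|^{\bar p}\|a\|^{1-\bar p}.
\end{equation}
This follows from $\|a-b\|\ge\|a\|-\langle g,b\rangle$ and the bound $C\tau^{\bar p}$ for the modulus of smoothness \cite[\S1.e]{LT}.

\section{The Measure $\mu$ and Its Whitney Decomposition}\label{s:mu}

A cube $Q$ is \underline{heavy} if $\mu(Q^*)\delta_Q^{sp}\ge1$, and \underline{light} otherwise. Parents of heavy cubes are heavy. Define
\[
\rho(y)=\inf\{r>0:\mu(B(y,r))\,r^{sp}\ge1\}.
\]
This function is positive and $1$-Lipschitz, and $\rho\ge\dist(\cdot,E)$. We have $\rho\le(d+1)\delta_Q$ on a heavy cube $Q$, and $\rho\ge\delta_Q/2$ on a light cube $Q$.

A \underline{terminal} cube is a light cube $W$ with a heavy parent. Let $\hat W$ be its $\delta_W/4$-neighborhood. Then $\delta_W/4\le\rho\le C\delta_W$ on $\hat W$, so the sets $\hat W$ have bounded overlap. Put
\[
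\varphi_W=\sum_{Q\text{ a heavy parent of }W}a_{QW}\theta_W.
\]
Let $\Sigma_k$ be the sum of the $\theta_Q$ over heavy cubes of level $k$. By \eqref{e:refine}, $\Sigma_k-\Sigma_{k+1}$ is the sum of the $\varphi_W$ of level $k+1$. Near any point, $\Sigma_k=1$ for very negative $k$ and $\Sigma_k=0$ for large $k$. Hence $\sum_W\varphi_W=1$.

Since $\mu(W)\le\delta_W^{-sp}$, the Sobolev embedding on each $W$ gives
\begin{equation}\label{e:hardy}
J_0(H)\le C\sum_{j\le m}\|\rho^{j-m}\nabla^jH\|_p.
\end{equation}
For numerical integration we will use the stronger seminorm
\[
\|H\|_\sharp=\Big(\sum_{W\text{ terminal}}\delta_W^n\sup_W\big(|\nabla^mH|+\rho|\nabla^{m+1}H|\big)^p\Big)^{1/p}.
\]

\section{Clusters and Necks}

For nonempty $X\subset E$, let $z_X$ be the first point of $X$ in the input order. Let $l_X$ be the largest integer with
\[
2^{-l_X}\ge K\max\{\diam X,\ \mu(X)^{-1/(sp)}\}.
\]
Put $k_E=l_E-\lceil\eps^{-p}\rceil-K$. After translating $E$ at the outset, we may assume that $B(z_E,K2^{-k_E})$ lies in the positive orthant. For $X\ne E$, let $k_X$ be the least $k$ such that $E\setminus X$ misses the block of $(2K+1)^n$ cells of level $k$ centered at the cell containing $z_X$. Then
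\begin{equation}\label{e:kX}
K2^{-k_X}\le\dist(z_X,E\setminus X)\le4K2^{-k_X}.
\end{equation}
We call $X$ a \underline{cluster} if $l_X-k_X\ge K$. In particular, $E$ is a cluster.

Call $X$ \underline{isolated} if $X=E$ or $\diam X<\dist(X,E\setminus X)$. Two isolated sets are nested or disjoint, so any $Y\subset E$ has at most $2\#Y$ isolated subsets. Clusters are isolated.

Fix a piecewise polynomial $\chi\in C^{m+1}$ with $0\le\chi\le1$, equal to $1$ on $B(0,\Gamma/2)$ and supported in $B(0,\Gamma)$. When a cluster $X$ is understood, we write $z,k,l$ for $z_X,k_X,l_X$, and we put $L=l-k+1$ and
\[
\chi_i(y)=\chi_{X,i}(y)=\chi(2^i(y-z)),\qquad A_i=\{\Gamma2^{-i-1}<|y-z|\le\Gamma2^{-i}\}.
\]
The \underline{neck} of $X$ is $A_k\cup\dots\cup A_l$. It is contained in the annuli
\[
U_X=A_{k-2}\cup\dots\cup A_{l+1}\ \subset\ U_X^+=\{2^{-l}/4\le|y-z|\le8\Gamma2^{-k}\}.
\]
Let $\Omega$ be the complement of the union of all the necks.

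\begin{lem}\label{l:geom}
Let $X$ be a cluster.
\begin{itemize}
\item[(a)] We have $\rho(y)\le|y-z|+2^{-l}$ everywhere, and $\rho(y)\simeq|y-z|$ on $U_X^+$. The sets $U_X^+$ miss $E$ and are pairwise disjoint. If $X\subsetneq Y$ are clusters, then $k_X>l_Y$ and $B(z_X,K2^{-k_X})\subset B(z_Y,2^{-l_Y}/8)$.
\item[(b)] A cube of level $i\le l$ that meets $B(z,2^{-i}/4)$ is heavy, and its star contains $X$.
\item[(c)] If $Q$ is a heavy cube of level $i\ge k$ whose star meets $B(z,8\Gamma2^{-k})$, then $\emptyset\ne E\cap Q^*\subset X$ and $Q\subset B(z,\frac\Gamma42^{-\min(i,l)})$.
\end{itemize}
\end{lem}

\begin{proof}
The definition of $l$ gives $\rho(z)\le2^{-l}/K$ and $X\subset B(z,2^{-l}/K)$. By \eqref{e:kX}, $\dist(y,E)\ge|y-z|/2$ on $U_X^+$. This proves the bounds on $\rho$. For disjoint clusters, $|z_X-z_Y|\ge K\max(2^{-k_X},2^{-k_Y})$. For $X\subsetneq Y$, we have $K2^{-k_X}\le\diam Y\le2^{-l_Y}/K$. This gives the rest of (a).

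In (b), every point of $X$ is at distance less than $2^{-i}/2$ from the cube, and $\mu(X)2^{-isp}\ge1$. In (c), the star misses $E\setminus X$ by \eqref{e:kX}. It meets $E$ because $Q$ is heavy, and its diameter is $(d+1)2^{-i}$.
\end{proof}

Given a cluster and a function $F\in L^{m,p}(\R^n)$, put $B_i=B(z,4\Gamma2^{-i})$, $T_i=\pi_{B_i}F$ and $\nu_i=\|\Mc\nabla^mF\|_{L^p(A_i)}$. By \eqref{e:sob},
\begin{equation}\label{e:T}
\alpha(F-T_i;B_i)+|T_{i+1}-T_i|_i\le C\nu_i.
\end{equation}

\begin{lem}\label{l:F}
There is a function $F\in W^{m+1,p}_{\rm loc}$ that agrees with an element of $\Pc$ outside $B(z_E,2^{-k_E}/8)$ and satisfies
\[
J(F)\le(1+C\eps)J_*,\qquad\|\rho\nabla^{m+1}F\|_p\le\eps^{-C}J_*.
\]
\end{lem}

\begin{proof}
Apply \eqref{e:T} to a minimizer $F_*$ and the cluster $E$. One of the $\lceil\eps^{-p}\rceil$ indices $i\in(k_E+K,l_E]$ has $\nu_i\le C\eps J_*$. The function $F_1=\chi_iF_*+(1-\chi_i)T_i$ agrees with $F_*$ inside $A_i$ and with $T_i$ outside $A_i$. Moreover $\|\nabla^mF_1\|_{L^p(A_i)}\le C\nu_i$. So $J(F_1)\le(1+C\eps)J_*$.

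Let $0<\gamma<1/4$. For terminal $W$, let $\phi_W$ be a standard even, nonnegative mollifier of radius $\gamma\delta_W$. Put
\[
F_W=\pi_{\hat W}F_1+\phi_W*(F_1-\pi_{\hat W}F_1),\qquad F=\sum_W\varphi_WF_W.
\]
The Poincar\'e inequality and the embedding of $W^{m,p}$ in a H\"older space give
\[
\alpha(F_W-F_1;W)\le C\gamma^c\|\nabla^mF_1\|_{L^p(\hat W)}.
\]
Hence $\|F-F_1\|_{L^p(\mu)}\le C\gamma^cJ_*$. By the Leibniz rule and $\sum\varphi_W=1$, the function $\nabla^mF$ differs from $\sum_W\varphi_W\,(\phi_W*\nabla^mF_1)$ by at most $C\gamma^cJ_*$ in $L^p$. Since $|\phi_W*\varphi_W-\varphi_W|\le C\gamma1_{\hat W}$, Jensen's inequality gives
\[
\int\Big|\sum_W\varphi_W\,(\phi_W*\nabla^mF_1)\Big|^p\le\int|\nabla^mF_1|^p\sum_W\phi_W*\varphi_W\le(1+C\gamma)\|F_1\|^p.
\]
The Leibniz rule at order $m+1$ gives $\|\rho\nabla^{m+1}F\|_p\le C\gamma^{-1}J_*$. Take $\gamma=\eps^C$.

Finally, $F_1=T_i$ outside $B(z_E,r)$, where $r=\Gamma2^{-k_E-K}$, and $\rho\le2r$ on this ball. If $\hat W$ misses the ball, then $F_W=T_i$ on $W$. Otherwise $\delta_W\le8r$, so $W\subset B(z_E,(8d+9)r)\subset B(z_E,2^{-k_E}/8)$.
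\end{proof}

We fix this $F$ until Section \ref{s:infinite}. It is used only in the analysis and is never computed.

\section{The Graph}

Let $X$ be a cluster, and let $Q$ be a heavy cube whose star meets $X$. We call $Q$ a \underline{top} cube of $X$ if its level is $k_X$, and a \underline{bottom} cube of $X$ if its level is $l_X$. We say that $Q$ is \underline{hidden} by $X$ if its level lies strictly between these. By Lemma \ref{l:geom}, each cube has at most one of these roles, for at most one cluster. Each cluster has between $1$ and $C$ top cubes, and likewise bottom cubes.

Our graph has three kinds of \underline{nodes}: a root $o$; the \underline{ordinary nodes}, which are the heavy cubes of level at least $k_E$ that are not hidden; and a \underline{neck node} $\tQ$ for each top cube $Q$. The edges $v\to w$ and their weights $a_{vw}$ are as follows.
\begin{itemize}
\item $o\to Q$ with weight $1$, for each top cube $Q$ of $E$.
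\item $Q\to R$ with weight $a_{QR}$, when $Q,R$ are ordinary nodes and $R$ is a child of $Q$.
\item $Q\to\tQ$ with weight $1$, for each top cube $Q$.
\item $\tQ\to R$ with weight $a_{QR}$, when $Q$ is a top cube and $R$ is a bottom cube of the same cluster, and $a_{QR}>0$.
\end{itemize}
The graph is acyclic and has bounded degree. By Lemma \ref{l:geom}(c), a heavy child of a hidden cube is hidden or bottom. Also, a parent of a hidden cube is hidden or top. Therefore \eqref{e:refine} gives
\begin{equation}\label{e:stoch}
\sum_va_{vw}=1\qquad(w\ne o).
\end{equation}

Put $\theta_o=1$, $\theta_\tQ=\theta_Q$ and $b_v=\theta_v-\sum_wa_{vw}\theta_w$. Then $b_v\ge0$ and $\sum_vb_v=1$. From \eqref{e:refine} and Lemma \ref{l:geom} we read off the following.
\begin{itemize}
\item[(B1)] If $Q$ is a top cube, then $b_Q=0$. For any other ordinary node, $b_Q=\sum a_{QW}\theta_W$, summed over the terminal children $W$ of $Q$. So $\rho\simeq\delta_Q$ on $\supp b_Q$, and $\int b_Q\,d\mu\le C\delta_Q^{-sp}$.
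\item[(B2)] For a neck node of $X$, the function $b_\tQ$ is supported in $Q\cap U_X^+$. It equals $\theta_Q$ outside $B(z,\Gamma2^{-l}/4)$.
\item[(B3)] The function $b_o$ vanishes on $B(z_E,2^{-k_E}/4)$.
\end{itemize}

\begin{lem}\label{l:count}
There are at most $CN$ nodes. At most $C\#(E\cap Q^*)$ nodes can be reached from an ordinary node $Q$. The graph can be computed in $CN\log N$ operations.
\end{lem}

\begin{proof}
Let $R$ be an ordinary node of level $i>k_E$, and put $\delta=2^{-i}$ and $K_1=5K2^K$. Pick $x\in E\cap R^*$ and let $X=E\cap B(x,K_1\delta)$. We claim that either
\begin{itemize}
\item[(i)] $\diam X\ge\delta/K_1$, or
\item[(ii)] $X$ is isolated and $\delta/K_1\le\mu(X)^{-1/(sp)}\le\delta$.
\end{itemize}
Suppose (i) fails. Then $X$ is isolated, and by \eqref{e:kX} either $X=E$ or $k_X\le i-K$. Since $R$ is heavy, $\mu(X)^{-1/(sp)}\le\delta$. If (ii) also failed, we would have $l_X>i$. Then $X$ would be a cluster hiding $R$, which is a contradiction.

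Fix $Y\subset E$, and count the nodes $R$ for which $X\subset Y$. Each pair in (T1) accounts for at most $C$ nodes of type (i). Each isolated subset of $Y$ accounts for at most $C$ nodes of type (ii). So the count is at most $C\#Y$. Taking $Y=E$ proves the first assertion. An ordinary node $R$ reached from $Q$ lies in $Q$, and $X\subset Q^*$ as soon as $\delta_R\le c\delta_Q$. Taking $Y=E\cap Q^*$ proves the second.

Build the quadtree of $E$. For each subtree store the number of points, the first point, the bounding box, and the sums $\sum\mu(x)f(x)$ and $\sum\mu(x)x^\alpha$ for $|\alpha|<m$. These data are then available for any union of $C$ cells in $C\log N$ operations.

Generate the nodes from the root, keeping them in a balanced search tree. We must decide whether a node $Q$ of level $i$ is a top cube. The only candidate for its cluster is the set $X$ of data points in $Q^*$ enlarged by $2^{-i}$ on each side. The stored data give $z_X$ and $l_X$. Counting the points in the blocks of levels $i$ and $i-1$ tells us whether $k_X=i$. Thus each node and its outgoing edges cost $C\log N$ operations.
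\end{proof}

\section{Assigning Polynomials to Nodes}

A \underline{field} is a family $P=(P_v)$ of elements of $\Pc$ indexed by the nodes. Its \underline{increments} are
\[
u_w=P_w-\sum_va_{vw}P_v\qquad(w\ne o).
\]
For a cluster $X$ and $u\in\Pc$, split $u$ about $z_X$ and put
\[
\Psi_Xu=\chi_ku^<+\frac1L\sum_{i=k}^l\chi_iu^=+\chi_lu^>.
\]
To a field we associate the function
\[
G=G(P)=P_o+\sum_{Q\text{ ordinary}}\theta_Qu_Q+\sum_XG_X,\qquad G_X=\sum_{Q\text{ top cube of }X}\theta_Q\Psi_Xu_\tQ.
\]
Summation by parts gives
\begin{equation}\label{e:local}
G=\sum_vb_vP_v+\sum_X\ \sum_{Q\text{ top cube of }X}\theta_Q(\Psi_Xu_\tQ-u_\tQ).
\end{equation}
The terms belonging to $X$ in the last sum vanish off the neck of $X$. Hence $G=\sum b_vP_v$ on $\Omega$, and in particular on $E$. By (B2),
\begin{equation}\label{e:onU}
G-G_X=\sum_{v\text{ not a neck node}}b_vP_v+\sum_{Q\text{ top cube of }X}\theta_QP_Q\qquad\text{on }U_X\cup A_{k-3}.
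\end{equation}
The coefficients on the right sum to $1$. By Lemma \ref{l:geom} and (B1), the ordinary nodes that contribute to the first sum have levels in $[k-C,k)$. So the contributing terms are at most $C$ in number, and each is a polynomial on every cell of level $k$.

Where the data are plentiful, we prescribe the polynomial. Fix $\dim\Pc$ points of $(0,d)^n$ at which interpolation from $\Pc$ is uniquely solvable. Fix a small constant $\eta$ that is a power of $2$. An ordinary node $Q$ is \underline{pinned} if every cell $S\subset Q$ with $\delta_S=\eta\delta_Q$ satisfies $\mu(S)\delta_S^{sp}\ge1$. In that case, let $S_j(Q)$ be those of these cells that contain the rescaled interpolation points. Because $\eta$ is small,
\begin{equation}\label{e:unisolv}
\sup_Q|u|\le C\max_j\Big|\frac1{\mu(S_j(Q))}\int_{S_j(Q)}u\,d\mu\Big|\qquad(u\in\Pc).
\end{equation}
Let $P_Q^f\in\Pc$ have the same $\mu$-averages as $f$ on the cells $S_j(Q)$. The quadtree supplies all the pinned nodes and all the $P_Q^f$ in $CN\log N$ operations. Top and bottom cubes are not pinned, by Lemma \ref{l:geom}(c).

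A pair $(P,t)$ with $t\in\R$ is \underline{admissible} if $P_Q=tP_Q^f$ at every pinned node. A node is \underline{rigid} if it and all its predecessors are pinned. Define seminorms on $\Pc$ by
\[
\|u\|_w=\begin{cases}0&\text{if $w$ is rigid},\\
|u|_{x_Q,\delta_Q}&\text{if $w$ is any other ordinary node $Q$, with center $x_Q$},\\
|u^<|_k+L^{1/p-1}|u^=|+|u^>|_l&\text{if $w$ is a neck node of $X$}.\end{cases}
\]
Also put $\fit_v(u,t)=(\int b_v|u-tf|^p\,d\mu)^{1/p}$. We use two energies, both seminorms in $(P,t)$:
\begin{align*}
\Ec^+(P,t)^p&=\sum_{v\to w}a_{vw}\|P_w-P_v\|_w^p+\sum_v\fit_v(P_v,t)^p,\\
\Ec^-(P,t)^p&=\sum_{w\ne o}\|u_w\|_w^p+\sum_v\fit_v(P_v,t)^p.
\end{align*}
Jensen's inequality gives
\begin{equation}\label{e:data}
\|G(P)-tf\|_{L^p(\mu)}\le\Ec^-(P,t)\le\Ec^+(P,t).
\end{equation}

\section{The Norm of $G(P)$}

Call an ordinary node $Q$ \underline{exposed} if $\rho\ge\eta\delta_Q/8$ at some point of $3Q$. An unpinned node contains a cell $S$ with $\mu(S)\delta_S^{sp}<1$, and $\rho\ge\delta_S/2$ at the center of $S$. Hence the ordinary nodes that are not rigid are exposed, and so are their ordinary predecessors. Every ordinary node with $b_Q\not\equiv0$ is exposed as well.

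For exposed $Q$ there is a ball $Z_Q\subset CQ$ of radius $c\delta_Q$ on which $\rho\simeq\delta_Q$. These balls have bounded overlap. Pairing with a function in $L^{p'}$ and applying the maximal theorem, we obtain
\begin{equation}\label{e:sparse}
\Big\|\sum_{Q\text{ exposed}}c_Q\delta_Q^{-n/p}1_{CQ}\Big\|_p\le C\Big(\sum|c_Q|^p\Big)^{1/p}.
\end{equation}

Next we estimate $G_X$. Put $n_X=\sum_Q\|u_\tQ\|_\tQ$ and $r_X^0=L^{-1}\sum_Q\theta_Q(z)u_\tQ^=$, with sums over the top cubes of $X$. Then $L^{1/p}|r_X^0|\le n_X$, and $G_X=r_X^0\sum_{i=k}^l\chi_i+G_X'$, where
\[
G_X'=\sum_Q\Big(\theta_Qu_\tQ^<+\theta_Q\chi_lu_\tQ^>+\frac1L\sum_{j=k}^l(\theta_Q-\theta_Q(z))\chi_ju_\tQ^=\Big).
\]
The $j$th term of the inner sum, with its factor $1/L$, is supported in $B(z,\Gamma2^{-j})$. Its derivatives of order $q\le m+1$ are at most $Cn_X2^{k-j}2^{j(q-s)}$. Summing over $j\le i$ and estimating the other two terms directly, we get
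\begin{equation}\label{e:GX}
|\nabla^mG_X'|+2^{-i}|\nabla^{m+1}G_X'|\le Cn_X2^{in/p}\big(2^{-c(i-k)}+1_{\{i=l\}}\big)\quad\text{on }A_i\quad(k\le i\le l).
\end{equation}
The bound for $i=l$ holds on all of $B(z,\Gamma2^{-l})$. In particular, $\|G_X\|\le Cn_X$.

\begin{lem}\label{l:analysis}
There is an admissible pair $(P^*,1)$ such that, with $\Delta=F-G(P^*)$,
\[
\Ec^+(P^*,1)+\|\Delta\|+\|\rho^{-m}\Delta\|_{L^p(\Omega)}\le CJ_*.
\]
Moreover, $\Delta=0$ outside $B(z_E,\Gamma2^{-k_E}/4)$.
\end{lem}

\begin{proof}
Let $P_o^*$ be the polynomial that equals $F$ near infinity. Put $P_Q^*=P_Q^f$ at pinned nodes and $P_Q^*=\pi_QF$ at the other ordinary nodes. At the neck nodes of $X$, put $P_\tQ^*=T_l$, in the notation of \eqref{e:T}. The last assertion follows from Lemmas \ref{l:geom}(c) and \ref{l:F}.

Write $\alpha_Q=\alpha(F-P_Q^*;Q)$, $\alpha_\tQ=\alpha(F-T_l;B_l)$ and $\alpha_o=0$. We claim that
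\begin{equation}\label{e:alpha}
\sum_{Q\text{ exposed}}\alpha_Q^p+\sum_\tQ\alpha_\tQ^p\le CJ_*^p.
\end{equation}
For unpinned nodes and neck nodes, this follows from \eqref{e:sob} with $Z=Z_Q$ or $Z=A_l$, and the maximal theorem. For an exposed pinned node, \eqref{e:unisolv} gives
\[
\alpha_Q^p\le C\alpha(F-\pi_QF;Q)^p+C\sum_{S=S_j(Q)}\frac1{\mu(S)\delta_S^{sp}}\int_S|F-f|^p\,d\mu.
\]
Each cell $S$ occurs for at most $C$ nodes. Along the cells containing a fixed point, $\mu(S)\delta_S^{sp}$ grows at least geometrically with $\delta_S$. It is at least $1$ for the cells that occur. So the last terms sum to at most $C\int|F-f|^p\,d\mu$, and \eqref{e:alpha} follows.

Let $v\to R$ be an edge into an ordinary node that is not rigid. Comparing both polynomials with $F$ on $R$ gives $\|P_R^*-P_v^*\|_R\le C(\alpha_R+\alpha_v)$. (If $v=o$, use a cell of $R$ on which $F=P_o^*$.) For an edge $Q\to\tQ$, we use \eqref{e:scales}, \eqref{e:T} and H\"older's inequality:
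\begin{align*}
\|T_l-P_Q^*\|_\tQ&\le C(\alpha_Q+\nu_k)+C\sum_{i=k}^{l-1}\big(2^{-c(i-k)}+L^{1/p-1}+2^{-c(l-i)}\big)\nu_i\\
&\le C\alpha_Q+C\|\Mc\nabla^mF\|_{L^p(U_X)}.
\end{align*}
By (B1), $\fit_Q(P_Q^*,1)\le(\int b_Q|F-f|^p\,d\mu)^{1/p}+C\alpha_Q$. The term $\fit_v$ vanishes unless $v$ is an exposed ordinary node. Summing, we get $\Ec^+(P^*,1)\le CJ_*$.

On $\Omega$ we have $\Delta=\sum_vb_v(F-P_v^*)$, and the root term vanishes by (B3). Within $\Omega$, we have $\rho\simeq\delta_Q$ on $\supp b_Q$. Also within $\Omega$, the support of $b_\tQ$ lies in $B_l$, and $\rho\simeq2^{-l}$ on it. So these supports have bounded overlap, and $|\nabla^jb_v|\le C\rho^{-j}$ on them. The Leibniz rule and \eqref{e:alpha} now bound $\rho^{-m}\Delta$ and $\nabla^m\Delta$ in $L^p(\Omega)$ by $CJ_*$.

On $U_X$, the same argument applied to \eqref{e:onU} at the single scale $2^{-k}$ gives
\[
\|\nabla^m(\Delta+G_X)\|_{L^p(U_X)}\le C\|\nabla^mF\|_{L^p(U_X)}+C\sum\alpha_Q.
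\]
The sum is over at most $C$ exposed nodes, and each node occurs for at most $C$ clusters. Since $\|G_X\|\le Cn_X$ and $\sum n_X^p\le CJ_*^p$, summing over $X$ finishes the proof.
\end{proof}

\begin{lem}\label{l:synth}
Let $(P,t)$ be admissible with $t\in\{0,1\}$. Put $G=G(P)$ and $\beta=\Ec^-(P,t)+tJ_*$. Then
\[
J_t(G)+\|G\|_\sharp\le C\beta.
\]
Moreover, there are numbers $\beta_X\ge L^{1/p}|r_X^0|$ with $\sum_X\beta_X^p\le C\beta^p$ such that $\Rc_X:=G-r_X^0\sum_{i=k}^l\chi_i$ satisfies
\begin{equation}\label{e:rem}
|\nabla^m\Rc_X|+2^{-i}|\nabla^{m+1}\Rc_X|\le C\beta_X2^{in/p}2^{-c\min(i-k,\,l-i)}\quad\text{on each }A_i\subset U_X.
\end{equation}
\end{lem}

\begin{proof}
First let $t=0$. Then the increments at rigid nodes vanish. At the other ordinary nodes, $|\nabla^m(\theta_Qu_Q)|\le C\|u_Q\|_Q\delta_Q^{-n/p}1_Q$. Off the neck of $X$, \eqref{e:GX} gives $|\nabla^mG_X|\le Cn_X\delta_R^{-n/p}1_{CR}$, where $R$ is a bottom cube of $X$. The necks are disjoint, and $\|G_X\|\le Cn_X$. So \eqref{e:sparse} and \eqref{e:data} give $J_0(G)\le C\beta$.

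For $t=1$, apply this to $(P-P^*,0)$. Since $J(G(P^*))\le CJ_*$ by Lemma \ref{l:analysis} and \eqref{e:data}, we get $J(G)\le C\beta$.

Put $\beta_X=n_X+\|\nabla^mG\|_{L^p(U_X^+)}$. A cell of level $k$ that meets $U_X$ has at least half of its measure in $U_X\cup A_{k-3}$. On that part of the cell, $G-G_X$ is one polynomial of bounded degree, by \eqref{e:onU}. By the Remez and Markov inequalities,
\[
|\nabla^m(G-G_X)|+2^{-k}|\nabla^{m+1}(G-G_X)|\le C2^{kn/p}\beta_X\quad\text{on }U_X.
\]
Together with \eqref{e:GX}, this proves \eqref{e:rem}.

The estimate \eqref{e:rem} and the bound on $r_X^0$ control the contribution of $\bigcup U_X$ to $\|G\|_\sharp$. If $y\notin\bigcup U_X$, then $B(y,c\rho(y))\subset\Omega$, and every heavy cube meeting this ball has $\delta_Q\ge c\rho(y)$. Hence $G$ is a polynomial of bounded degree on a cell of side $\simeq\rho(y)$ that contains $y$ and lies in the ball. Therefore
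\[
|\nabla^mG(y)|+\rho(y)|\nabla^{m+1}G(y)|\le C\rho(y)^{-n/p}\|\nabla^mG\|_{L^p(B(y,c\rho(y)))}.
\]
Summing over the terminal cubes completes the proof.
\end{proof}

\section{Chains of Nodes}

For $v=Q$ or $v=\tQ$, put $E_v=E\cap Q^*$ and define the \underline{rank} of $v$ to be $\lfloor\log_2\#E_v\rfloor$. The root has rank $\infty$. Rank does not increase along edges. An \underline{entry} is a node with a predecessor of larger rank; every entry is an ordinary node. If $e$ is an entry or the root, its \underline{chain} $\Cc_e$ consists of $e$ and the nodes of the same rank that can be reached from $e$. An edge leaving a chain ends at an entry of smaller rank. The $j$th \underline{layer} of $\Cc_e$ consists of its nodes that are reached from $e$ by $j$ edges.

\begin{lem}\label{l:chains}
\begin{itemize}
\item[(a)] The layers of a chain are disjoint, and each has at most $C$ nodes. A chain of rank $r$ has at most $C2^r$ layers.
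\item[(b)] Each node lies in at most $C$ chains.
\item[(c)] There are at most $CN2^{-r}$ entries of rank $r$.
\end{itemize}
\end{lem}

\begin{proof}
If $v,w\in\Cc_e$, then $E_v$ and $E_w$ each contain more than half of $E_e$, so they intersect. We show by induction that a layer consists either of ordinary nodes of one level, or of neck nodes of one cluster. The only point to check concerns a layer of ordinary nodes that contains a top cube $Q$ of $X$. Since $E_Q\subset X$, the stars of all the nodes in that layer meet $X$. So they are all top cubes of $X$, as required. It follows that layers are disjoint and of bounded size. Lemma \ref{l:count} bounds their number. This proves (a).

Both (b) and (c) follow from this claim: \emph{for $x\in E$ and $r\ge0$, at most $C$ entries $e$ of rank $r$ satisfy $x\in E_e$.}

Among these entries choose $e$ of largest level $i$. We may assume $i>k_E$. Let $v$ be a predecessor of $e$ of larger rank. Then $x\in E_v$ and $\#E_v\ge2^{r+1}$. Also $\diam E_v\le C2^{-i}$: either $v$ is a parent of $e$, or $E_v$ lies in a cluster $X$ with $l_X=i$.

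The star of each entry in the claim contains $x$ but cannot contain $E_v$. So one of its face hyperplanes meets the closed bounding box of $E_v$. By \eqref{e:faces}, each coordinate direction can serve in this way for at most one level below $i-C$. Thus the entries occupy at most $n+C$ levels. On each level, at most $C$ stars contain $x$.
\end{proof}

\section{Minimizing the Energy}

In this section a seminorm may take the value $+\infty$. It is \underline{polyhedral of size $q$} if it is infinite off a subspace, and on that subspace is the maximum of the absolute values of at most $q$ linear functionals. A \underline{gate} is a formula
\begin{equation}\label{e:gate}
V(\xi)=\inf_{\xi'}\Big(\sum_{i=1}^Cc_iV_i\big(\Lambda_i(\xi,\xi')\big)^p\Big)^{1/p},
\end{equation}
where $\xi,\xi'$ have dimension at most $C$, the $c_i$ are positive, the $\Lambda_i$ are linear, and the inputs $V_i$ are seminorms. Linear constraints can be imposed through inputs with values in $\{0,\infty\}$.

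\begin{lem}\label{l:round}
Suppose the inputs of a gate are polyhedral of size $q\ge1$, and let $0<\tau\le1$. In $C(q/\tau)^C$ operations we can compute a polyhedral seminorm $\tilde V$ of size $C\tau^{-C}$ with $V\le\tilde V\le(1+\tau)V$. Given $\xi$ with $\tilde V(\xi)<\infty$, we can find at the same cost a $\xi'$ for which the expression in \eqref{e:gate} is at most $\tilde V(\xi)$.
\end{lem}

\begin{proof}
On nonnegative vectors, approximate the weighted $\ell^p$ norm from above, within a factor $1+\tau/4$, by a maximum of $C\tau^{-C}$ linear forms with positive coefficients. The expression in \eqref{e:gate} becomes a polyhedral seminorm in $(\xi,\xi')$. Project its unit ball by Fourier--Motzkin elimination. The number of variables is bounded, so the cost is polynomial. The result is a polyhedral seminorm $V'$ with $V\le V'\le(1+\tau/4)V$. Back substitution finds a $\xi'$ attaining $V'(\xi)$.

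Restrict the functionals defining $V'$ to the subspace where $V'$ is finite. Among them, choose a basis of their span with the largest determinant in absolute value. By Cramer's rule, all the functionals have coefficients in $[-1,1]$ in this basis. Round the coefficients to multiples of $c\tau$ and discard repetitions. At most $C\tau^{-C}$ functionals remain, and the value at $\xi$ has changed by at most $\tau V'(\xi)/10$. Divide by $1-\tau/10$ to obtain $\tilde V$.
\end{proof}

\begin{lem}\label{l:solver}
After one-time work $CN\log N$, the following task takes $CN$ operations. The input is a number $\gamma\ge0$ and a linear functional $\lambda(P,t)=\lambda't+\sum_v\lambda_v(P_v)$. The output is either the report that $\lambda$ vanishes on all admissible pairs, or an admissible pair $(P,t)$ with $\lambda(P,t)=1$ and
\[
\Ec^-(P,t)+\gamma|t|\le C\inf\big\{\Ec^+(P',t')+\gamma|t'|:\ (P',t')\text{ admissible},\ \lambda(P',t')=1\big\}.
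\]
\end{lem}

\begin{proof}
\emph{Step 1: the data terms.} Each $x\in E$ occurs in at most $C$ of the seminorms $\fit_v$, and the quadtree lists these occurrences. Merge the terms of $\fit_v$ along a balanced binary tree, using Lemma \ref{l:round} with $\tau=j^{-2}$ at height $j$. Then round once more with $\tau=1$. Since $\sum2^{-j}j^C$ and $\prod(1+j^{-2})$ converge, the total cost is $CN$, and we obtain polyhedral seminorms $D_v$ of bounded size with $\fit_v\le D_v\le C\fit_v$. At pinned nodes, redefine $D_v(u,t)=\infty$ unless $u=tP_v^f$. Put $D_o(u,t)=\gamma|t|$.

\emph{Step 2: a recursion.} The weight of a path is the product of its edge weights. By \eqref{e:stoch}, the paths from $o$ to any node have total weight $1$. For $v\in\Cc_e$, let $a(e,v)$ be the total weight of the paths from $e$ to $v$; all of them stay in $\Cc_e$. Define seminorms $V_e$ on $\Pc\times\R^2$, by induction on the rank, through
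\begin{equation}\label{e:DP}
\begin{split}
V_e(u,t,\sigma)^p=\inf\sum_{v\in\Cc_e}a(e,v)\Big[&D_v(P_v,t)^p+\sum_wa_{vw}\|P_{vw}-P_v\|_w^p\\
&+\sum_{w\notin\Cc_e}a_{vw}V_w(P_{vw},t,\sigma_{vw})^p\Big].
\end{split}
\end{equation}
The unknowns are polynomials $P_v$ for $v\in\Cc_e$, and a \underline{request} $(P_{vw},\sigma_{vw})\in\Pc\times\R$ for each edge leaving the chain. For an edge within the chain, $P_{vw}$ means $P_w$. The constraints are $P_e=u$ and
\begin{equation}\label{e:DPc}
\sigma=\sum_{v\in\Cc_e}a(e,v)\Big[\lambda_v(P_v)+\sum_{w\notin\Cc_e}a_{vw}\sigma_{vw}\Big].
\end{equation}
Let $(P',t')$ be admissible, and define $\sigma_v=\lambda_v(P_v')+\sum_wa_{vw}\sigma_w$ recursively. In every chain take $P_v=P'_v$, $P_{vw}=P_w'$ and $\sigma_{vw}=\sigma_w$. When the recursion is expanded, each node receives total weight $1$. Thus $\sigma_o=\sum_v\lambda_v(P_v')$, and
\begin{equation}\label{e:upper}
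V_o(P_o',t',\sigma_o)\le C\big(\Ec^+(P',t')+\gamma|t'|\big).
\end{equation}

\emph{Step 3: evaluation by gates.} Consider an interval of consecutive layers of a chain. Keep only the terms of \eqref{e:DP} and \eqref{e:DPc} with $v$ in those layers. Fix $t$, the partial sum $\sigma$, the polynomials on the first layer of the interval, and those on the layer just after it. Minimize over the other unknowns. By Lemma \ref{l:chains}(a), the $p$th root of the result is a seminorm in at most $C$ variables.

For a single layer, this seminorm is a gate whose inputs are seminorms $D_v$, $\|\cdot\|_w$ and $V_w$. For a union of two adjacent intervals, it is a gate whose inputs are the seminorms of the two intervals. We use the dyadic intervals of layers, of \underline{order} $j=0,1,2,\dots$ and length at most $2^j$, stopping when one interval covers the chain. The last gate is $V_e$.

Let the \underline{height} $\mathfrak h$ of a gate be the number of gates in the longest sequence ending at it, each an input of the next. Evaluate all the gates in order by Lemma \ref{l:round}, with $\tau=\mathfrak h^{-2}$ and with the rounded seminorms as inputs. Heights increase strictly along every such sequence. So the rounded seminorms satisfy
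\begin{equation}\label{e:rounded}
V_e\le\tilde V_e\le\prod_{j\ge1}(1+j^{-2})\,V_e.
\end{equation}
A gate costs at most $C\mathfrak h^C$ operations, because its inputs have smaller height.

A chain of rank $r$ uses orders $j\le r+C$, by Lemma \ref{l:chains}(a). By induction, $V_e$ has height at most $C(1+r)^2$ when $e$ has rank $r$. For a gate $g$ of order $j$, let $r_g$ be the largest rank of an entry $w$ whose $V_w$ occurs in its interval, or $0$ if there is none. The height of $g$ is at most $j+C(1+r_g)^2$.

By Lemma \ref{l:chains}(b), the chains have at most $CN$ layers in all. So there are at most $CN2^{-j}$ gates of order $j$. Each entry occurs in at most $C$ of them. By Lemma \ref{l:chains}(c), the sum of any fixed power of $1+r_g$ over the gates of order $j$ is therefore at most $CN$. By the Cauchy--Schwarz inequality, the total cost is at most
\[
C\sum_j(1+j)^C\sum_{g\text{ of order }j}(1+r_g)^C\le C\sum_j(1+j)^C(N2^{-j})^{1/2}N^{1/2}\le CN.
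\]

\emph{Step 4: recovering a field.} Minimize $\tilde V_o(u,t,\sigma)$ subject to $\lambda't+\sigma=1$. This is a linear program in at most $C$ variables with at most $C(\log N)^C$ constraints. Let $V$ be its value. By \eqref{e:upper} and \eqref{e:rounded}, $V$ is at most $C$ times the infimum in the lemma. If $V=\infty$, then $\lambda$ vanishes on all admissible pairs. Otherwise fix a minimizer $(u,t,\sigma)$, and give the root the request $(u,\sigma)$ with weight $1$.

Process the chains in order of decreasing rank. Let $a(e)$ be the total weight of the requests received by $e$, and let $(\bar u,\bar\sigma)$ be their weighted mean. Descending through the gates of $\Cc_e$ by Lemma \ref{l:round}, we find unknowns $P^e_v$, $P^e_{vw}$, $\sigma^e_{vw}$ that satisfy the constraints for $(\bar u,t,\bar\sigma)$. They make the sum in \eqref{e:DP}, with $\tilde V_w$ in place of $V_w$, at most $\tilde V_e(\bar u,t,\bar\sigma)^p$. Send each new request to its entry $w$ with weight $a(e)a(e,v)a_{vw}$. Every gate is visited once, so this costs $CN$ operations.

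By induction, $a(e)a(e,v)$ is the total weight of the paths from $o$ to $v$ on which $e$ is the first node having the rank of $v$. So these numbers sum to $1$ over $e$. Put
\[
P_v=\sum_ea(e)a(e,v)P_v^e.
\]
The pair $(P,t)$ is admissible. Since $a(w)P_w^w$ is the weighted sum of the requests received by an entry $w$, the increments of $P$ are the convex combinations
\[
u_w=\sum_{e,v}a(e)a(e,v)a_{vw}(P^e_{vw}-P_v^e).
\]
Jensen's inequality gives
\[
\Ec^-(P,t)^p+\gamma^p|t|^p\le\sum_ea(e)\sum_{v\in\Cc_e}a(e,v)\Big[D_v(P_v^e,t)^p+\sum_wa_{vw}\|P_{vw}^e-P_v^e\|_w^p\Big].
\]
By convexity, $a(e)\tilde V_e(\bar u,t,\bar\sigma)^p$ is at most the weighted sum of $\tilde V_e^p$ over the requests received by $e$. Hence the inequalities for the chains telescope, and the right side above is at most $V^p$. The equations \eqref{e:DPc} telescope in the same way to $\sum_v\lambda_v(P_v)=\sigma$. Thus $\lambda(P,t)=1$.
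\end{proof}

Apply Lemma \ref{l:solver} with $\lambda(P,t)=t$ and $\gamma=0$. By Lemmas \ref{l:analysis} and \ref{l:synth}, it returns an admissible pair $(P^0,1)$ with
\begin{equation}\label{e:P0}
\Ec^-(P^0,1)+J(G(P^0))\le CJ_*.
\end{equation}
This completes the first stage.

\section{A Space of Corrections}

For a cluster $X$ and $k\le i<l$, call $\omega=\omega_{X,i}=\chi_i-\chi_{i+1}$ a \underline{neck patch}, and put $y_\omega=z$ and $\delta_\omega=2^{-i}$. This function is nonnegative and vanishes off $A_i\cup A_{i+1}$. Put
\[
\psi=\chi_{E,k_E}-\sum_{X,i}\omega_{X,i}.
\]
By Lemma \ref{l:geom}(a), $0\le\psi\le\chi_{E,l_E}$.

Let $\Wc$ consist of the terminal children of ordinary nodes, together with the terminal children $W$ of cubes hidden by some $X$ that satisfy $\delta_W\le4\Gamma2^{-l_X}$. Then $\#\Wc\le CN$, and $\Wc$ can be listed in $CN\log N$ operations. Any other terminal cube either has level at most $k_E$, or is a larger child of a hidden cube. In both cases $\psi$ vanishes on it, by Lemma \ref{l:geom}(b),(c). We also note that
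\begin{equation}\label{e:ends}
\text{if $W\in\Wc$ and $\hat W$ meets $U_X^+$, then $\delta_W\simeq2^{-k}$ or $\delta_W\simeq2^{-l}$.}
\end{equation}
Indeed, $\delta_W\simeq|y-z|$ at a common point $y$. If $C2^{-l}<\delta_W<c2^{-k}$, then every heavy parent of $W$ is hidden by $X$, so $W\notin\Wc$.

For $W\in\Wc$, call $\omega=\psi\varphi_W$ an \underline{ordinary patch}, with $y_\omega$ the center of $W$ and $\delta_\omega=\delta_W$. The patches of both kinds sum to $\chi_{E,k_E}$ and have bounded overlap. Each satisfies $|\nabla^j\omega|\le C\delta_\omega^{-j}$ for $j\le m+1$, and $\rho\simeq\delta_\omega$ on its support. Write
\[
\mathsf D_\omega S(y)=\delta_\omega^sS\big((y-y_\omega)/\delta_\omega\big).
\]
This rescaling preserves the $L^p$ norm of $\nabla^m$.

Let $M$ be a large even integer. A cluster is \underline{long} if $l-k\ge4M$. Its \underline{deep} indices are then those with $k+M\le i\le l-M$. A \underline{correction} $\zeta$ consists of
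\begin{itemize}
\item a spline $S_\omega=\sum_{|j|\le C/h}c_{\omega,j}\theta(\cdot/h-j)$ for each patch $\omega$, and
\item a polynomial $r_{X,i}\in\Pc$ with $r_{X,i}=r_{X,i}^=$ for each cluster $X$ and each $k\le i\le l$.
\end{itemize}
For each long cluster, we require $S_{\omega_{X,i}}$ and $r_{X,i}$ to be the same for all deep $i$. Corrections therefore form a space of dimension at most $CMh^{-n}N$. Let $\|\zeta\|$ be the $\ell^p$ norm of all the numbers $c_{\omega,j}$ and $\partial^\alpha r_{X,i}(z_X)$, repeated ones included. With $\bar r_X=L^{-1}\sum_ir_{X,i}$, put
\begin{equation}\label{e:H}
H(\zeta)=\sum_\omega\omega\,\mathsf D_\omega S_\omega+\sum_X\sum_{i=k}^l\chi_{X,i}\,(r_{X,i}-\bar r_X).
\end{equation}
The inner sum for $X$ vanishes off the neck of $X$. On $A_i$ it equals $\chi_i(r_{X,i}-\bar r_X)$ plus an element of $\Pc$. Using \eqref{e:hardy} for the first sum, we find
\begin{equation}\label{e:Hbound}
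J_0(H(\zeta))+\|H(\zeta)\|_\sharp\le Ch^{-m-1}\|\zeta\|.
\end{equation}

\begin{lem}\label{l:target}
For suitable $M=\eps^{-C}$ (rounded to an even integer) and $h=\eps^C$, there is a correction $\zeta^*$ with
\[
\|\zeta^*\|\le\eps^{-C_1}J_*,\qquad J\big(G(P^*)+H(\zeta^*)\big)\le(1+C\eps)J_*.
\]
\end{lem}

\begin{proof}
Let $G=G(P^*)$ and $\Delta=F-G$. By Lemmas \ref{l:F}, \ref{l:analysis} and \ref{l:synth}, we have $\Delta=\sum_\omega\omega\Delta$ and
\[
\|\Delta\|+\|\rho\nabla^{m+1}\Delta\|_p+\|\rho^{-m}\Delta\|_{L^p(\Omega)}\le\Lambda J_*,
\]
where $\Lambda=\eps^{-C}$ does not depend on $M$ or $h$.

\emph{Step 1: cutting $\Delta$ into pieces.} Fix a cluster $X$ and put
\[
\sigma_X=\|\Mc\nabla^m\Delta\|_{L^p(U_X)}+\|\rho\nabla^{m+1}\Delta\|_{L^p(U_X)}+\|\rho^{-m}\Delta\|_{L^p(U_X\cap\Omega)}.
\]
Then $\sum_X\sigma_X^p\le C(\Lambda J_*)^p$. Let $T_i$ be the polynomials of \eqref{e:T} for the function $\Delta$. Since $A_{k-1}$ and $A_{l+1}$ lie in $U_X\cap\Omega$, we have $|T_k|_k+|T_l|_l\le C\sigma_X$. Sum the differences $T_{j+1}-T_j$ starting from $l$ for the low-degree part, and starting from $k$ for the high-degree part. By \eqref{e:scales}, \eqref{e:T} and Young's inequality,
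\begin{equation}\label{e:noncrit}
\sum_{i=k}^l\big(|T_i^<|_i+|T_i^>|_i\big)^p\le C\sigma_X^p.
\end{equation}
Put $r_k=T_k^=$, $r_l=-T_{l-1}^=$, and $r_i=T_i^=-T_{i-1}^=$ for $k<i<l$. Then $\sum r_i=0$ and $\sum|r_i|^p\le C\sigma_X^p$. Write $\omega_i=\omega_{X,i}$ and $\Delta_{\omega_i}=\mathsf D_{\omega_i}^{-1}(\Delta-T_i^=)$. Summation by parts gives
\[
\sum_{i=k}^{l-1}\omega_i\Delta=\sum_{i=k}^{l-1}\omega_i\mathsf D_{\omega_i}\Delta_{\omega_i}+\sum_{i=k}^l\chi_ir_i.
\]
We measure $\Delta_{\omega_i}$ in $W^{m+1,p}$ of the annulus $\{\Gamma/8<|y|<2\Gamma\}$. By \eqref{e:T} and \eqref{e:noncrit}, the $p$th powers of these norms sum to at most $C\sigma_X^p$.

For an ordinary patch put $\Delta_\omega=\mathsf D_\omega^{-1}\Delta$, measured in $W^{m+1,p}$ of the rescaled $\hat W$. Its norm is at most $C\|\rho^{-m}\Delta\|_{L^p(\hat W)}+C\|\rho\nabla^{m+1}\Delta\|_{L^p(\hat W)}$. By \eqref{e:ends}, $\hat W$ meets a neck only in sets $A_i$ with $i\le k+C$ or $i\ge l-C$. For such $i$ we have $|T_i|_i\le C\sigma_X$, and hence $\|\rho^{-m}\Delta\|_{L^p(A_i)}\le C\sigma_X$.

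Altogether, $\Delta$ has the form \eqref{e:H}, with $\Delta_\omega$ in place of $S_\omega$ and with $\bar r_X=0$, and
\begin{equation}\label{e:pieces}
\sum_\omega\|\Delta_\omega\|_{W^{m+1,p}}^p+\sum_{X,i}|r_{X,i}|^p\le C(\Lambda J_*)^p.
\end{equation}

\emph{Step 2: making the deep pieces equal.} Let $X$ be long. Write $g_i=(\Delta_{\omega_i},r_i)$, and let $|g_i|$ be the sum of the two norms. Choose
\[
k'\in[k+M/2,\,k+M],\qquad l'\in[l-M,\,l-M/2]
\]
with $|g_{k'}|+|g_{l'}|\le CM^{-1/p}\sigma_X$. Replace each $g_i$ with $k'\le i\le l'$ by the mean $\bar g$ of these $g_i$. By H\"older's inequality, $|\bar g|\le CM^{-1/p}\sigma_X$ and \eqref{e:pieces} is preserved.

Let $F'$ be the function obtained from $F=G+\Delta$ by doing this for every long cluster. Since $\sum r_i$ is unchanged, the change due to $X$ is confined to $A_{k'}\cup\dots\cup A_{l'+1}$. In particular, $F'=F$ on $E$.

Take $r_X^0$, $\Rc_X$ and $\beta_X$ from Lemma \ref{l:synth}, and put $\tau_X=M^{-1/p}(\sigma_X+\beta_X)$. On $A_i$ with $k<i<l$, the function $F-\Rc_X$ agrees modulo $\Pc$ with
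\[
\omega_{i-1}\mathsf D_{\omega_{i-1}}\Delta_{\omega_{i-1}}+\omega_i\mathsf D_{\omega_i}\Delta_{\omega_i}+\chi_i(r_i+r_X^0).
\]
The polynomials here are homogeneous of degree $s$ about $z$. By scaling,
\[
\|\nabla^m(F-\Rc_X)\|_{L^p(A_i)}=\Theta(g_{i-1},g_i),
\]
where $\Theta$ is a convex function that does not depend on $i$, and $\Theta(g,g')\le C(|g|+|g'|+|r_X^0|)$. The pairs $(g_{i-1},g_i)$ for $k'<i\le l'$, together with $(g_{l'},g_{k'})$, have mean $(\bar g,\bar g)$. So
\[
(l'-k')\,\Theta(\bar g,\bar g)^p\le\sum_{k'<i\le l'}\Theta(g_{i-1},g_i)^p+\Theta(g_{l'},g_{k'})^p,
\]
and the last term is at most $C\tau_X^p$.

Let $A=A_{k'+1}\cup\dots\cup A_{l'}$. By \eqref{e:rem}, $\|\nabla^m\Rc_X\|_{L^p(A)}\le C2^{-cM}\beta_X\le C\tau_X$. Hence
\[
\|\nabla^mF'\|_{L^p(A)}\le\|\nabla^mF\|_{L^p(A)}+C\tau_X.
\]
On $A_{k'}\cup A_{l'+1}$, the function $\nabla^m(F'-F)$ involves only $\bar g-g_{k'}$ and $\bar g-g_{l'}$, so its $L^p$ norm there is at most $C\tau_X$. Minkowski's inequality over all these disjoint regions gives
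\[
J(F')\le J(F)+CM^{-1/p}\Lambda J_*.
\]
We take $M\simeq(\Lambda/\eps)^p$.

\emph{Step 3: passing to splines.} Replace each piece $\Delta_\omega$ of $F'-G$ by the spline from \eqref{e:spline}. Use the same linear map for all the neck patches, so that equal pieces remain equal. This yields a correction $\zeta^*$. By \eqref{e:hardy} and \eqref{e:pieces},
\[
J_0\big(F'-G-H(\zeta^*)\big)\le Ch\Lambda J_*,\qquad\|\zeta^*\|\le Ch^{-n/p}\Lambda J_*.
\]
Take $h=\eps/\Lambda$.
\end{proof}

\section{The Iteration}

For $\xi=(P,t,\zeta)$ put $\Phi_\xi=G(P)+H(\zeta)$. We first replace $J_t(\Phi_\xi)$ by the norm of a finite vector.

The function $\nabla^m\Phi_\xi$ is supported in $B(z_E,\Gamma2^{-k_E})$. For the purpose of integration only, add the patch $\chi_{E,k_E-1}-\chi_{E,k_E}$, so that the patches sum to $1$ on this ball. The \underline{block} of a patch $\omega$ is the vector with entries
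\[
\big(\kappa^n\delta_\omega^n\,\omega(y)\big)^{1/p}\,\nabla^m\Phi_\xi(y),\qquad y\in(y_\omega+\kappa\delta_\omega\Z^n)\cap\supp\omega.
\]
For each long cluster, replace the blocks of the patches $\omega_{X,i}$ with $k+M<i<l-M$ by a single block. This is the block with $i=\lfloor(k+l)/2\rfloor$, multiplied by $(l-k-2M-1)^{1/p}$. Let $\Ac\xi$ consist of the resulting blocks and the numbers $\mu(x)^{1/p}(\Phi_\xi(x)-tf(x))$ for $x\in E$. The map $\Ac$ is linear, and we measure $\Ac\xi$ in $\ell^p$.

\begin{lem}\label{l:quad}
If $0<\kappa\le\eps^p$, the pair $(P,t)$ is admissible and $t\in\{0,1\}$, then
\[
\big|\,\|\Ac\xi\|-J_t(\Phi_\xi)\big|\le C\eps\big(\Ec^-(P,t)+tJ_*\big)+C\kappa^{1/p}h^{-m-1}\|\zeta\|.
\]
If $\kappa=\eps^C$, then the matrix of $\Ac$ has at most $\eps^{-C}N$ nonzero entries and can be computed in $CN\log N+\eps^{-C}N$ operations.
\end{lem}

\begin{proof}
We have $\|\Phi_\xi\|^p=\sum_\omega\|\omega^{1/p}\nabla^m\Phi_\xi\|_p^p$. The norm of a block is the $L^p$ norm of the step function obtained by sampling $\omega^{1/p}\nabla^m\Phi_\xi$ on the grid. On a grid box, $\omega^{1/p}$ varies by at most $C\kappa^{1/p}$. So if all the blocks are kept, the error is at most $C\kappa^{1/p}\|\Phi_\xi\|_\sharp$. This is bounded by Lemma \ref{l:synth} and \eqref{e:Hbound}.

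For $k+M<i<l-M$, the blocks of $\Phi_\xi-\Rc_X$ are all identical, by scaling. By \eqref{e:rem}, the replacement made for $X$ therefore changes the norm of this group of blocks by at most
\[
C\beta_X\big(2^{-cM}+L^{1/p}2^{-cL}\big)\le C\eps\beta_X.
\]
Minkowski's inequality over $X$ proves the estimate.

There are at most $CM\kappa^{-n}N$ rows. Each $x\in E$ lies in a cube of $\Wc$. On a given $W\in\Wc$ or a given $U_X$, the formulas \eqref{e:local} and \eqref{e:H} involve at most $C$ nodes, clusters and ordinary patches. Apart from the root, these belong to nearby cubes whose level is within $C$ of the level of $W$, or of $k_X$ or $l_X$; see (B1), \eqref{e:onU} and \eqref{e:ends}. We find them by $C$ searches for each $W$ and each $X$. At a given point, at most one $\chi_{X,i}$ is different from $0$ and $1$, and a logarithm locates it. So each row has at most $\eps^{-C}$ nonzero entries and costs $\eps^{-C}$ operations.
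\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Put $\xi_0=(P^0,1,0)$, $\xi^*=(P^*,1,\zeta^*)$ and $\gamma=\|\Ac\xi_0\|$. By \eqref{e:P0} and Lemma \ref{l:quad}, we have $J_*/2\le\gamma\le CJ_*$ for every $\kappa\le\eps^p$. If $\gamma=0$, then $G(P^0)$ is a minimizer and we stop. Assume $\gamma>0$.

Let $\Kc$ be the convex set of all $(P,1,\zeta)$ with $(P,1)$ admissible and
\[
\Ec^-(P,1)\le C_2J_*,\qquad\|\zeta\|\le C_2\eps^{-C_1}J_*.
\]
Here $C_2$ is large enough that $\Kc$ contains $\xi_0$, $\xi^*$ and the points $\xi'$ constructed below. By Lemma \ref{l:quad}, we may fix $\kappa=\eps^C$ so that
\begin{equation}\label{e:close}
\big|\,\|\Ac\xi\|-J(\Phi_\xi)\big|\le C\eps J_*\qquad(\xi\in\Kc).
\end{equation}
With Lemma \ref{l:synth} and \eqref{e:Hbound}, this gives $J_*/2\le\|\Ac\xi\|\le\eps^{-C}J_*$ on $\Kc$.

We claim that for any functional $g$ we can compute, in $\eps^{-C}N$ operations, a point $\xi'\in\Kc$ with
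\begin{equation}\label{e:oracle}
\langle g,\Ac\xi'\rangle\le\langle g,\Ac\xi^*\rangle.
\end{equation}
First let $\zeta'$ minimize $\langle g,\Ac(0,0,\zeta)\rangle$ over the ball $\|\zeta\|\le2\eps^{-C_1}\gamma$, which contains $\zeta^*$. This is a weighted $\ell^p$ ball, so the equality case of H\"older's inequality gives $\zeta'$ explicitly.

Next apply Lemma \ref{l:solver} to our $\gamma$ and the functional
\[
\lambda(P,t)=-\langle g,\Ac(P-tP^0,0,0)\rangle.
\]
If $\lambda$ vanishes on admissible pairs, put $P'=0$. Otherwise let $(P,t)$ be the output, and put $b=\Ec^-(P-tP^0,0)$. We can compute $b$ in $CN$ operations. It is positive, because $\lambda(P,t)=1$ and $\|\Ac(P-tP^0,0,0)\|\le Cb$. By \eqref{e:P0}, $b\le\Ec^-(P,t)+C\gamma|t|$. Comparing with a multiple of $(P^*,1)$ in Lemma \ref{l:solver}, we get
\[
b\,|\lambda(P^*,1)|\le C\big(\Ec^+(P^*,1)+\gamma\big)\le C_3\gamma.
\]
Put $P'=(C_3\gamma/b)(P-tP^0)$.

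In both cases $(P',0)$ is admissible, $\Ec^-(P',0)\le C_3\gamma$, and
\[
\langle g,\Ac(P',0,0)\rangle\le-\lambda(P^*,1)=\langle g,\Ac(P^*-P^0,0,0)\rangle.
\]
So $\xi'=(P^0+P',1,\zeta')$ proves the claim.

Now fix a step size $\tau\in(0,1)$. Given $\xi_j\in\Kc$, let $g$ be the unit functional norming $\Ac\xi_j$. Take $\xi'$ from the claim, and put $\xi_{j+1}=(1-\tau)\xi_j+\tau\xi'\in\Kc$. By \eqref{e:oracle}, $\langle g,\Ac\xi'-\Ac\xi_j\rangle\le\|\Ac\xi^*\|-\|\Ac\xi_j\|$. Hence \eqref{e:smooth} gives
\[
\|\Ac\xi_{j+1}\|-\|\Ac\xi^*\|\le(1-\tau)\big(\|\Ac\xi_j\|-\|\Ac\xi^*\|\big)+\tau^{\bar p}\eps^{-C_4}J_*.
\]
Choose $\tau$ with $\tau^{\bar p-1}=\eps^{C_4+1}$. After $\lceil\tau^{-1}\log(1/\eps)\rceil\le\eps^{-C}$ steps we reach $\xi\in\Kc$ with $\|\Ac\xi\|\le\|\Ac\xi^*\|+C\eps J_*$. By \eqref{e:close} and Lemma \ref{l:target}, the function $\Phi=\Phi_\xi$ and the number $\|\Ac\xi\|$ have the required accuracy. The one-time work and the storage are as stated.

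It remains to answer queries. Enlarge each $U_X^+$ to the union of the cells of level $k$ meeting $B(z,8\Gamma2^{-k})$, minus the cells of level $l+4$ meeting $B(z,2^{-l}/8)$. These regions are still disjoint, by the proof of Lemma \ref{l:geom}(a). Together with the cubes of $\Wc$, taken half-open, they have bounded overlap and are described by $CN$ cells. Build the quadtree of these cells, and record at each part the regions that contain it. Given $y$, one search then finds the at most $C$ nodes, ordinary patches and clusters that contribute at $y$ to \eqref{e:local} and \eqref{e:H}; the root is always included.

At most $C$ neck patches contribute at $y$, and each spline has at most $C$ nonzero terms there. The partial sums of $r_{X,i}-\bar r_X$ are affine in $i$ on the deep indices, and we store them for the other indices. So after the search, the derivatives of $\Phi$ at $y$ cost $C$ operations.
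\end{proof}

\section{Allowing Infinite Weights}\label{s:infinite}

\begin{proof}[Proof of Theorems \ref{t:1} and \ref{t:2}]
Theorem \ref{t:1} is the case $\mu\equiv\infty$ of Theorem \ref{t:2}, so we prove the latter. We may assume that $\eps$ is small.

Let $E_\infty=\{x:\mu(x)=\infty\}$. By (T1), we can compute numbers $d_x\simeq\dist(x,E\setminus\{x\})$ for which the balls $B(x,2d_x)$, $x\in E$, are disjoint. For $x\in E_\infty$, replace $\mu(x)$ by $\eps^{-p}d_x^{-sp}$. Let $J'$ be the new functional and $J_*'$ its infimum. Clearly $J_*'\le J_*$.

Let $\Phi$ be given by Theorem \ref{t:3} for $J'$, and put
\[
F(y)=\Phi(y)+\sum_{x\in E_\infty}\big(f(x)-\Phi(x)\big)\,\chi\big(\Gamma(y-x)/d_x\big).
\]
Then $F=f$ on $E_\infty$ and $F=\Phi$ on the rest of $E$. The added terms have disjoint supports, so
\[
\|F-\Phi\|^p\le C\sum_{x\in E_\infty}d_x^{-sp}|f(x)-\Phi(x)|^p\le C\eps^pJ'(\Phi)^p.
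\]
Therefore
\[
J_*\le J(F)\le(1+C\eps)J'(\Phi)\le(1+C'\eps)J_*'\le(1+C'\eps)J_*.
\]
In particular, the number computed in Theorem \ref{t:3} is within a factor $1+C\eps$ of $J_*$. One more quadtree search finds the added term, if any, that is active at a query point. Replacing $\eps$ by $c\eps$ gives the theorems.
\end{proof}

\end{document}
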